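\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\AR}{\operatorname{AR}}

\begin{document}

\title{Short proofs of the Yuan--Zhang theorems on anti-Ramsey numbers and decomposition family sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The anti-Ramsey number of a family $\F$ is the largest number of colors that can be put on the edges of $K_n$ without creating a rainbow member of $\F$. Yuan and Zhang determined it for large $n$ when the decomposition family sequence of $\F$ begins with a matching or, under an additional hypothesis, a star, possibly after a single edge. We give short proofs of both theorems. The upper bounds come from one lemma on edges lying in many cliques, and the lower bound for stars comes from a weighting. In the star case we also weaken a hypothesis and supply some extremal colorings missing from the original statement.
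\end{abstract}

{\bf Key words:} Anti-Ramsey number; Decomposition family sequence; Representing graph.

{\bf AMS Classifications:} 05C35; 05C15.

\section{Introduction}

\subsection{Basic notation and known results}

All graphs are finite and simple, and our notation follows \cite{YZ}. We write $G\vee H$ for the join of $G$ and $H$, and $k\cdot G$ for $k$ disjoint copies of $G$. The star and the matching with $k$ edges are $S_{k+1}$ and $M_{2k}$. The Tur\'an graph $T(n,p)$ is the unique $p$-partite graph of order $n$ with the most edges. Its size $t(n,p)$ satisfies $t(n,p)-t(n-1,p)=n-\lceil n/p\rceil$. Placing $G$ in one class of $T(sp,p)$ gives $T(sp,p;G)$, and placing $G'$ in a second class as well gives $T(sp,p;G,G')$. Finally, $Q(p,k)=K_1\vee T(pk,p)$.

The only outside result we need is the following classical theorem of Erd\H{o}s.

\begin{theorem}[\cite{Erdos}]\label{erdos}
Fix integers $r,s\ge1$ and a real $\beta>0$. If $n$ is large, then every graph with at most $n$ vertices and at least $\beta n^r$ copies of $K_r$ contains $T(sr,r)$.
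\end{theorem}

A {\it coloring} $c$ is an edge-coloring of a complete graph, and $|c|$ is its number of colors. A vertex {\it sees} the colors of its edges. A subgraph is {\it rainbow} if it repeats no color. A {\it representing graph} of $c$ is a spanning subgraph with exactly one edge of each color. Let $\F$ be a family of graphs, each having an edge. A coloring is {\it $\F$-free} if it has no rainbow member of $\F$. The maximum of $|c|$ over the $\F$-free colorings of $K_n$ is $\AR(n,\F)$, and the $\F$-free colorings attaining it are {\it extremal}. Put
\[
p(\F)=\min_{F\in\F}\chi(F)-1,\qquad \F^-=\{F-e:F\in\F,\ e\in E(F)\}.
\]

Erd\H{o}s, Simonovits and S\'os \cite{ESS} showed that $\AR(n,\F)=t(n,p)+o(n^2)$ when $p(\F^-)=p$, and found the exact value for cliques and large $n$. Jiang and Pikhurko \cite{JP} treated doubly edge-critical graphs by the stability method. Yuan and Zhang \cite{YZ} then obtained the two general theorems considered here. For disjoint copies of $K_r$ with $r\ge4$, Lu, Luo and Ma \cite{LLM} have since given a proof with an explicit polynomial bound on $n$. We know of no other proof of the general theorems.

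\subsection{Decomposition families and their sequences}

The first notion below is due to Simonovits, and the second to Yuan and Zhang; see \cite{YZ}.

\begin{definition}
Let $p(\F)=p$. The decomposition family $\M(\F)$ consists of the minimal graphs $M$ such that $T(sp,p;M)$ contains a member of $\F$ for some $s$. Set $\F_0=\F$ and
\[
\F_{i+1}=\{F-E(M):F\in\F_i,\ M\in\M(\F_i),\ M\subseteq F\}.
\]
The families $\M_i(\F)=\M(\F_i)$ form the decomposition family sequence of $\F$.
\end{definition}

Thus, if $p(\mathcal L)=p$ and $\M(\mathcal L)=\{M\}$, then for every graph $G$,
\begin{equation}\label{D}
T(sp,p;G)\text{ contains a member of $\mathcal L$ for large $s$}\iff M\subseteq G .
\end{equation}
Suppose that $p(\F^-)=p$, so that $p(\F)\in\{p,p+1\}$. The equality $\M_0(\F)=\{M_2\}$ says that some member of $\F^-$ is $p(\F)$-colorable, that is, $p(\F)=p+1$. Hence $p(\F)=p$ in part (i) of each theorem below. In part (ii), every $F\in\F$ has $\chi(F)\ge p+2$, and $\F_1=\F^-$.

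\subsection{Main results}

Let $H(n,p,k)=K_{k-1}\vee T(n-k+1,p)$ and $H'(n,p,k)=\overline K_{k-1}\vee T(n-k+1,p)$, with sizes $h(n,p,k)$ and $h'(n,p,k)$. Call a coloring of $K_n$ {\it standard} if it has a rainbow $H'(n,p,k-1)$, all other edges have {\it extra} colors not used on this graph, and each of the $p$ Tur\'an classes is monochromatic. Let $q$ be the largest number of extra colors in an $\F$-free standard coloring. We shall see that in the following setting $q$ exists and is constant for large $n$.

\begin{theorem}[{\cite[Theorem 1.9]{YZ}}]\label{main1}
Let $p(\F^-)=p\ge2$, let $k\ge2$, and let $n$ be sufficiently large.

\noindent{\rm(i)} If $\M_0(\F)=\{M_{2k}\}$, then
\[\AR(n,\F)=h'(n,p,k-1)+q,\]
and every extremal coloring is standard.

\noindent{\rm(ii)} If $\M_0(\F)=\{M_2\}$ and $\M_1(\F)=\{M_{2k-2}\}$, then
\[\AR(n,\F)=h(n,p,k-1)+1,\]
and every extremal coloring consists of a rainbow $H(n,p,k-1)$ and one more color on all remaining edges.
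\end{theorem}

A graph is {\it nearly $d$-regular} if one vertex has degree $d-1$ and the others have degree $d$. Fix $k\ge 2$. A coloring of $K_m$ is {\it regular} if it consists of a rainbow spanning $(k-2)$-regular or nearly $(k-2)$-regular graph $U$ and one more {\it background} color on all other edges. Suppose that $U$ has a vertex $z$ of degree $k-3$, and let $xy$ be an edge of $U-z$. Changing one or both of $zx,zy$ from the background color to the color of $xy$ gives a {\it modified} coloring. For large $m$, both kinds have $\lfloor(k-2)m/2\rfloor+1$ colors.

A partition of $V(K_n)$ with part sizes $n_1\ge\dots\ge n_p$ is {\it admissible} if $n_1-n_p\le1$, or if $k$ is odd, $n_1-n_p=2$ and $n_1$ is even. Take such a partition, give the parts regular colorings with disjoint sets of colors, and give each edge between parts a color of its own. The resulting colorings form the set $\cC=\cC(n,k-1,p)$. Requiring the graphs $U$ to be triangle-free gives $\cC'\subseteq\cC$. Allowing modified colorings in the parts gives $\cC^*\supseteq\cC$.

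For $k=3$, $p=2$ and $4\nmid n$, an {\it exceptional} coloring consists of a rainbow graph $U\vee\overline K_{n_2}$ and one more color on all other edges. Here $U$ is $2$-regular of order $n_1=n-n_2$, and $0\le n_1-n_2\le2$.

Finally, with $m_1,\dots,m_p$ the class sizes of $T(n,p)$, put
\[
g(n)=t(n,p)+\sum_{i=1}^p\left\lfloor\frac{(k-2)m_i}{2}\right\rfloor+p .
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.13]{YZ}}]\label{main2}
Let $p(\F^-)=p\ge2$, and let every member of $\F$ contain $Q(p,k)$. Suppose that

\noindent{\rm(i)} $k\ge2$ and $\M_0(\F)=\{S_{k+1}\}$, or

\noindent{\rm(ii)} $k\ge3$, $\M_0(\F)=\{M_2\}$ and $\M_1(\F)=\{S_{k+1}\}$.

\noindent Then $\AR(n,\F)=g(n)$ for sufficiently large $n$. The colorings in $\cC'$ are extremal, and so are the exceptional colorings in case {\rm(ii)} with $k=3$, $p=2$ and $4\nmid n$. Every other extremal coloring lies in $\cC^*$.
\end{theorem}

\noindent{\bf Remark.} The statement in \cite{YZ} has $\cC$ in place of $\cC^*$, and lists exceptional colorings only for $n\equiv2\pmod 4$. In (ii) it also makes the stronger assumption that every member of $\F_1$ contains $Q(p,k)$. Section 4 shows why the three changes are needed. The value of $\AR(n,\F)$ is unchanged.

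\medskip

The upper bounds in \cite{YZ} are obtained by sorting the vertices according to their approximate degrees into a large Tur\'an subgraph, with a separate analysis for each theorem. We instead destroy all copies of $K_{p+1}$ in a representing graph by deleting a graph $R$ whose edges lie in many of them. In Theorem~\ref{main1}, $R$ has bounded matching number, and counting the edges at a $K_p$ gives the exact structure. In Theorem~\ref{main2}, $R$ has bounded degree, and the rest of the graph is $p$-partite. A weighting replaces the long induction \cite[Lemma 2.5]{YZ} behind the lower bound for stars.

Section 2 contains the lemmas, Section 3 proves the two theorems, and Section 4 discusses the changes of statement.

\section{Several lemmas}

\subsection{Progressive induction}

We keep from \cite{YZ} the use of Simonovits' progressive induction \cite{Sim}, but only to obtain a degree condition. Let $f$ be an integer function with $\AR(n,\F)\ge f(n)$ for large $n$. Call an extremal coloring of $K_n$ {\it reduced} if deleting any set $Y$ of at most $p$ vertices destroys at least $f(n)-f(n-|Y|)$ colors. For a representing graph $L$ of a reduced coloring and $|Y|\le p$,
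\begin{equation}\label{red}
\text{at least $f(n)-f(n-|Y|)$ edges of $L$ meet $Y$.}
\end{equation}

\begin{lemma}\label{ind}
Suppose that for large $n$ every reduced coloring has at most $f(n)$ colors. Then for large $n$ we have $\AR(n,\F)=f(n)$, and every extremal coloring is reduced.
\end{lemma}

\begin{proof}
Let $\phi(n)=\AR(n,\F)-f(n)\ge0$. If some extremal coloring of $K_n$ is not reduced, then $\phi(n)<\phi(n-j)$ for some $1\le j\le p$. Otherwise $\phi(n)=0$. So the maximum of $\phi$ on a block of $p$ consecutive large integers decreases from each block to the next until it is zero, and then stays zero. After that the first alternative is impossible.
\end{proof}

\subsection{Other lemmas}

The next lemma serves both theorems. Bollob\'as and Nikiforov \cite{BN} showed that a $K_{p+1}$ in a graph of large minimum degree forces an edge lying in many copies of $K_{p+1}$. For related uses of clique counting see Nikiforov \cite{Nik} and Allen \cite{Allen}.

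\begin{lemma}\label{heavy}
For $p\ge2$ and $s\ge1$ there is a constant $C$ with the following property. Every graph $L$ of large order $n$ with $\delta(L)\ge n-\lceil n/p\rceil$ has a subgraph $R$ such that

\noindent{\rm(a)} $L-E(R)$ contains no $K_{p+1}$;

\noindent{\rm(b)} among any $C$ edges of $R$ there are $s$ such that the common neighborhood in $L$ of all their ends contains $T(s(p-1),p-1)$.
\end{lemma}

\begin{proof}
For each vertex $x$ choose a set $A_x\supseteq V(L)\setminus N(x)$ of exactly $\lceil n/p\rceil$ vertices. Let $R$ consist of the edges $xy$ of $L$ with $|A_x\cap A_y|\ge n/p^3$. The sizes of any $p+1$ of these sets add up to at least $n+n/p$. So two of them share at least $(n/p)/\binom{p+1}2\ge n/p^3$ vertices, which proves (a).

Extend an edge of $R$ to a $K_{p+1}$ one vertex at a time. Each step offers at least $n-(p\lceil n/p\rceil-n/p^3)\ge n/p^3-p$ choices. Thus the edge is completely joined to at least $\beta n^{p-1}$ copies of $K_{p-1}$, where $\beta=\beta(p)>0$.

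Let $C=\lceil(s+1)/\beta\rceil$. Any $C$ edges of $R$ give at least $(s+1)n^{p-1}$ such pairs of an edge and a $K_{p-1}$. The cliques lying in fewer than $s$ pairs account for at most $sn^{p-1}$ pairs. Hence at least $n^{p-1}/C$ cliques lie in $s$ or more pairs, and at least $n^{p-1}/(C2^C)$ of them are paired with the same $s$ edges. Theorem~\ref{erdos} now gives (b).
\end{proof}

The remaining lemmas are needed only for Theorem~\ref{main2}. The first is an easy case of the Andr\'asfai--Erd\H{o}s--S\'os theorem \cite{AES}.

\begin{lemma}\label{aes}
Fix $p\ge2$. A $K_{p+1}$-free graph $G$ of large order $n$ with $\delta(G)\ge n-n/p-O(1)$ is $p$-partite.
\end{lemma}

\begin{proof}
Write $\overline N(x)=V(G)\setminus N(x)$. Every vertex and every edge extends greedily to a $K_p$, whose $p$ sets $\overline N(x)$ cover $V(G)$. Hence $|\overline N(x)|=n/p+O(1)$ for all $x$, and $|\overline N(x)\cap\overline N(y)|=O(1)$ for all edges $xy$.

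Fix a clique $x_1\dots x_p$, and let $I_i$ be the common neighborhood of the $x_j$ with $j\ne i$. The sets $I_i$ are independent, disjoint and of size at least $n/p-O(1)$, so they cover all but $O(1)$ vertices. If $y$ has a neighbor $z\in I_i$, then $|\overline N(y)\cap I_i|=O(1)$, since $I_i\subseteq\overline N(z)$. This cannot hold for all $i$. So $I_i\subseteq\overline N(y)$ for some $i$, and we put $y$ in part $i$. Two vertices in part $i$ have at least $|I_i|$ common non-neighbors, and so are not adjacent.
\end{proof}

\begin{lemma}\label{weight}
Let $k\ge2$. Suppose that each of $G_1,\dots,G_p$ arises by adding at most one edge to a triangle-free graph of maximum degree at most $k-2$. Then $G_1\vee\dots\vee G_p$ does not contain $Q(p,k)$.
\end{lemma}

\begin{proof}
Suppose it does. The sets $V(G_i)$ cut the $p+1$ classes of $Q(p,k)$ into non-empty {\it pieces}. The pieces in $G_i$ are the classes of a complete multipartite subgraph of $G_i$. Now $G_i$ contains none of $K_{1,k}$, $K_{2,k-1}$, $K_{1,2,2}$ and $K_4$: after the loss of an edge, the first two keep a vertex of degree at least $k-1$ and the last two keep a triangle. So the list of sizes of the pieces in $G_i$, if non-empty, is one of
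\[
(a)\ \text{with }a\le k;\qquad (1,k-1);\qquad (a,b)\ \text{or}\ (1,1,a)\ \text{with }a,b\le k-2 .
\]
For $k\le3$ each list has sum at most $k$, whereas $Q(p,k)$ has $pk+1$ vertices. For $k\ge4$, weight the pieces as follows.
\[
\begin{array}{c|cccc}
\text{size}&1&2,\dots,k-2&k-1&k\\ \hline
\text{weight}&1&2&3&4
\end{array}
\]
Each list has weight at most $4$, so the total is at most $4p$. But a class of size $k$ has weight at least $4$ however it is cut, and the class of size one has weight $1$. So the total is at least $4p+1$, a contradiction.
\end{proof}

The anti-Ramsey numbers of stars are known from Jiang \cite{Jiang} and Montellano-Ballesteros \cite{MB}. We need the case of equality too, and include the count.

\begin{lemma}\label{star}
Let $k\ge2$, and let $c$ be a coloring of $K_n$. Suppose that $V(K_n)$ splits into $p$ parts, each of size at least $k^2$ and spanning no rainbow $S_{k+1}$. Then $|c|\le g(n)$, and equality implies $c\in\cC^*$. For large $n$, every coloring in $\cC^*$ has $g(n)$ colors.
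\end{lemma}

\begin{proof}
First consider one part alone, of size $m$, and suppose that it has $r\ge\lfloor(k-2)m/2\rfloor+1$ colors. Let $\sigma(a)\ge2$ be the number of its vertices that see color $a$. Each vertex sees at most $k-1$ colors, so
\[
\sum_a(\sigma(a)-2)\le(k-1)m-2r\le m-1 .
\]
The colors seen by any one vertex satisfy $\sum(\sigma(a)-1)\ge m-1$, so they contribute at least $m-k$ to the left side. In particular, some color $b$ contributes at least $(m-k)/(k-1)\ge k$. Every vertex sees $b$, since otherwise the left side would be at least $m$. Therefore
\[
2(r-1)\le\sum_{a\ne b}\sigma(a)\le(k-2)m .
\]
It follows that $r=\lfloor(k-2)m/2\rfloor+1$ and that the two inequalities have total slack at most one. If the first is tight, each color other than $b$ occurs once, and the part is regular. If not, one color $a\ne b$ has $\sigma(a)=3$, the others occur once, and every vertex sees $k-2$ colors besides $b$. Then the part is modified.

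Consequently, if the parts have sizes $n_1,\dots,n_p$, then
\[
|c|\le\sum_{i<j}n_in_j+\sum_i\left\lfloor\frac{(k-2)n_i}2\right\rfloor+p
=\frac12\Big(n^2+(k-2)n-\sum_i\psi(n_i)\Big)+p ,
\]
where $\psi(x)=x^2+1$ if $(k-2)x$ is odd and $\psi(x)=x^2$ otherwise. For even $k$, the sum $\sum\psi(n_i)$ is least exactly for balanced partitions. For odd $k$, $\psi$ is the piecewise linear interpolation of $x^2$ at the even integers. By convexity the sum is then least exactly when all $n_i$ lie in one interval $[2j,2j+2]$. In both cases the bound takes its maximum $g(n)$ precisely at the admissible partitions, and the lemma follows.
\end{proof}

\section{Proof of the main theorems}

We first turn the hypotheses into forbidden rainbow graphs. This step follows \cite[Propositions 3.1 and 3.2]{YZ}.

\begin{proposition}\label{forb}
The following hold for all large $s$.

\noindent{\rm(a)} In case {\rm(ii)} of either theorem, with $\M_1(\F)=\{M\}$, the graph $T(sp,p;M,M_2)$ contains a member of $\F$.

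\noindent{\rm(b)} In Theorem~\ref{main1}, an $\F$-free coloring has no rainbow $T(sp,p;M_{2k})$.

\noindent{\rm(c)} In Theorem~\ref{main2}, an $\F$-free coloring has no rainbow $T(sp,p;2\cdot S_{k+1})$ and no rainbow $Q(p,s)$.
\end{proposition}

\begin{proof}
In case (i), both (b) and (c) are immediate from \eqref{D}. So consider case (ii).

By \eqref{D}, some $F-e$ with $F\in\F$ lies in $T(sp,p;M)$. Since $\chi(F)\ge p+2$, either $e$ lies inside a second class, as (a) requires, or it lies in the class of $M$ and $F$ has an odd cycle there. In the latter event $M=S_{k+1}$ with $k\ge3$, and the cycle is a triangle through the center. Deleting from $F$ a star edge of this triangle leaves maximum degree at most $k-1$ in that class. This contradicts \eqref{D} for $\F^-$, and (a) is proved.

Now let $s\ge 2k+2$ be such that (a) holds for $s-1$. Take a rainbow $T(sp,p;G)$, where $G=M_{2k}$ for (b) and $G=2\cdot S_{k+1}$ for (c), and add an edge $xy$ inside a second class. At most one other edge has the color of $xy$; delete an end of it other than $x$ and $y$. As $G$ minus any vertex contains $M$, a rainbow $T((s-1)p,p;M,M_2)$ remains, contrary to (a).

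Finally, take a rainbow $Q(p,s)$ with apex $w$ and classes $B_1,\dots,B_p$. Every edge $xy$ inside a class has the color of $wx$ or of $wy$. Otherwise we add $xy$, delete at most one vertex outside $\{w,x,y\}$ as above, and move $w$ into another class, again contradicting (a). Hence some $x\in B_1$ has $c(xy)=c(wy)$ for at least $(s-1)/2\ge k$ vertices $y\in B_1$. These edges $xy$, any edge inside $B_2$, and $Q(p,s)-w$ together contain a rainbow $T(sp,p;S_{k+1},M_2)$, a contradiction.
\end{proof}

Fix such an $s$, and let $C$ be given by Lemma~\ref{heavy}. From now on, all implied constants depend only on $\F$.

\begin{proof}[\bf Proof of Theorem~\ref{main1}]
We begin with standard colorings, and call the $k-2$ vertices outside the Tur\'an classes {\it special}.

In case (i), use one extra color. A rainbow subgraph then lies in $H'(n,p,k-1)+e$ for some edge $e$. Merge the special vertices with a class, namely the one containing $e$ if there is one. The merged class spans no $M_{2k}$, so the coloring is $\F$-free by \eqref{D}.

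In case (ii), the same merging shows that $H(n,p,k-1)$ contains no member of $\F^-$. So the coloring described in (ii) is $\F$-free. Suppose that two classes of a standard coloring have different colors. Taking an edge in each and matching the special vertices into the first gives a rainbow $T(sp,p;M_{2k-2},M_2)$. By Proposition~\ref{forb}(a), therefore, $q=\binom{k-2}2+1$, and only the coloring described in (ii) attains it.

Deleting a vertex from a largest class shows that $q$ is non-increasing for large $n$, and hence eventually constant. Put $f(n)=h'(n,p,k-1)+q$. By Lemma~\ref{ind}, both cases follow once we show that a reduced coloring $c$ of a large $K_n$ has $f(n)$ colors and is standard. Let $L$ be a representing graph of $c$; adjacency refers to $L$.

By \eqref{red}, $\delta(L)\ge n-\lceil n/p\rceil$. Take $R$ from Lemma~\ref{heavy}. It has no $C$ disjoint edges, as these would give $T(sp,p;M_{2k})\subseteq L$. So the vertex set $X$ of a maximal matching of $R$ has $|X|<2C$, and $X$ meets every $K_{p+1}$ of $L$.

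Let $N$ be a large constant. Choosing vertices greedily, we find $\Omega(n^p)$ copies of $K_p$ in $L-X$. By Theorem~\ref{erdos}, $L-X$ contains $T(2^{2C}Np,p)$. By the pigeonhole principle it contains a $T(Np,p)$, with classes $B_1,\dots,B_p$, in which vertices of the same class have the same neighbors in $X$. Put $B=\bigcup B_i$. Let $W$ be the set of vertices adjacent to all of $B$. Let $V_i\supseteq B_i$ be the set of vertices outside $W$ adjacent to all of $B\setminus B_i$. These $p+1$ sets are disjoint.

\medskip
{\bf Claim 1.} If $V_i$ spans a rainbow matching with $j\le2$ edges, then $|W|+j\le k-1$.
\medskip

Otherwise, extend the matching greedily to a rainbow $M_{2k}$ by edges from $W$ to $B_i$. This is possible because each vertex of $W$ sends $N$ different colors to $B_i$. Add vertices of $B_i$ to obtain a set of $s$ vertices. With the other $p-1$ classes of $B$, this set forms a complete $p$-partite subgraph of $L$. At most $k$ edges of this subgraph have a color of the matching. Deleting an end in $B\setminus B_i$ from each leaves a rainbow $T(sp,p;M_{2k})$, contrary to Proposition~\ref{forb}(b).

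\medskip
{\bf Claim 2.} $|W|=k-2$, and $W,V_1,\dots,V_p$ partition $V(K_n)$.
\medskip

Claim 1 with $j=1$ gives $|W|\le k-2$. Let $Y$ consist of one vertex from each $B_i$. A common neighbor of $Y$ completes a $K_{p+1}$, so it lies in $X$ and hence in $W$. Thus at most $\binom p2+(p-1)(n-p)+|W|$ edges meet $Y$. By \eqref{red}, their number is at least
\[
f(n)-f(n-p)=\binom p2+(p-1)(n-p)+k-2 .
\]
So $|W|=k-2$, and every vertex outside $W\cup Y$ has exactly one non-neighbor in $Y$. This holds for every choice of $Y$. Hence a vertex outside $W\cup B$ has non-neighbors in just one class $B_i$, and it lies in $V_i$. This proves Claim 2.

\medskip

By Claim 1 with $j=2$, disjoint edges inside $V_i$ have the same color. Any two edges inside $V_i$ are disjoint from a third, so $V_i$ is monochromatic. Let $r\le\binom{k-2}2+p$ be the total number of colors used inside $W,V_1,\dots,V_p$. Each occurs just once in $L$. So after deleting $r$ suitable vertices from each $B_i$, the rest of $W\cup B$ carries a standard coloring with these $r$ extra colors. It is $\F$-free and $N$ is large, so $r\le q$.

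At most $h'(n,p,k-1)$ edges of $K_n$ join different sets among $W,V_1,\dots,V_p$. Therefore
\[
f(n)\le|c|\le h'(n,p,k-1)+r\le f(n).
\]
Equality forces these edges to form a rainbow $H'(n,p,k-1)$ avoiding the $r$ colors. So $c$ is standard.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main2}]
The set $\cC'$ is non-empty for large $n$. For a part of even size $m$, let $U$ be a $(k-2)$-regular bipartite graph. For odd $m$, take such a graph of order $m-1$, delete an induced matching with $\lfloor(k-2)/2\rfloor$ edges, and join its ends to a new vertex. A rainbow subgraph of a coloring in $\cC'$ has at most one background edge in each part. By Lemma~\ref{weight} these colorings are $\F$-free, so $\AR(n,\F)\ge g(n)$.

For $k=3$ and $p=2$, we have $t(n+1,2)=t(n,2)+\lceil n/2\rceil$, and checking $n$ modulo $4$ gives
\begin{equation}\label{exc}
n_1(n_2+1)+1\le t(n+1,2)+1\le g(n)\qquad(n_1+n_2=n).
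\end{equation}
Equality holds throughout if and only if $0\le n_1-n_2\le2$ and $4\nmid n$. So exceptional colorings have $g(n)$ colors. They are $\F$-free in case (ii), since by \eqref{D} the graph $U\vee\overline K_{n_2}$ contains no member of $\F^-$.

Apply Lemma~\ref{ind} with $f=g$. It remains to show that a reduced coloring $c$ of a large $K_n$ lies in $\cC^*$ or, in case (ii), is exceptional. Let $L$ be a representing graph of $c$.

Again $\delta(L)\ge n-\lceil n/p\rceil$ by \eqref{red}. Take $R$ from Lemma~\ref{heavy}. Then $\Delta(R)<C$, as $C$ edges at one vertex would give $Q(p,s)\subseteq L$. By Lemma~\ref{aes}, $L-E(R)$ is $p$-partite, with parts $V_1,\dots,V_p$ say. Its minimum degree gives $|V_i|\le n/p+O(1)$ for all $i$, and hence $|V_i|=n/p+O(1)$. Thus in $L$ every vertex has $O(1)$ neighbors in its own part and $O(1)$ non-neighbors outside it.

Let $J$ be a rainbow graph on $O(1)$ vertices in which any two vertices from different parts are adjacent. After removing from $L$ the $O(1)$ edges with a color of $J$, we can greedily add to $J$ any bounded number of vertices from each part, with all edges between different parts. The result is still rainbow. By \eqref{D}, in case (i) no part spans a rainbow $S_{k+1}$. By Proposition~\ref{forb}, in case (ii):
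\begin{itemize}
\item[(A)] no part spans a rainbow $2\cdot S_{k+1}$;
\item[(B)] if $S$ is a copy of $S_{k+1}$ inside one part and $e$ is an edge inside another, then $S\vee e$ is not rainbow.
\end{itemize}

{\bf Case 1.} No part spans a rainbow $S_{k+1}$.
\medskip

Since $|c|\ge g(n)$, Lemma~\ref{star} gives $c\in\cC^*$. In particular, this settles (i).

\medskip
{\bf Case 2.} We are in (ii), and $V_1$, say, spans a rainbow copy $S$ of $S_{k+1}$.
\medskip

Let $j\ne1$. All but $O(1)$ vertices of $V_j$ are adjacent in $L$ to all of $S$ and lie on no edge of $L$ with a color of $S$. By (B), these vertices are independent in $L$. Since degrees inside the parts are bounded, $e(L[V_j])=O(1)$. Likewise, by (A), only $O(1)$ vertices have degree at least $k$ in $L[V_1]$. Now $e(L)\ge g(n)$ yields
\[
(k-2)n-O(1)\le2e(L[V_1])\le(k-1)n/p+O(1).
\]
As $k\ge3$ and $p\ge2$, this forces $k=3$ and $p=2$. The graph $L[V_1]$ then has average degree $2-o(1)$, so it has $\Omega(n)$ vertices of degree at least two.

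Let $e,e'$ be any edges of $K_n$ inside $V_2$. Let $Z$ consist of $V(S)$, the vertices of $V_1$ not adjacent in $L$ to all ends of $e$ and $e'$, and the ends of those edges of $L$ whose colors occur on $S$, $e$ or $e'$. Since $|Z|=O(1)$, the graph $L[V_1]-Z$ contains two disjoint two-edge paths, with centers $u$ and $v$ say. One of them avoids the color $c(uv)$, and together with $uv$ it forms a rainbow copy $S'$ of $S_4$.

By (A), applied to $S$ and $S'$, the color $c(uv)$ occurs on $S$. Every edge of $S'\vee e$ other than $uv$ and $e$ lies in $L$ and has an end outside $Z$. So these edges have distinct colors, all different from $c(uv)$ and $c(e)$. By (B), $c(e)=c(uv)$, and in the same way $c(e')=c(uv)$.

Thus $V_2$ is monochromatic, and its color $a$ occurs on $S$. Since $S$ was an arbitrary rainbow $S_4$ in $V_1$, each vertex of $V_1$ sees at most two colors other than $a$ inside $V_1$. Write $n_i=|V_i|$. Then $V_1$ spans at most $n_1$ colors other than $a$, with equality only if they form a rainbow $2$-regular spanning graph. Hence
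\[
g(n)\le|c|\le n_1n_2+n_1+1 .
\]
By \eqref{exc} equality holds throughout, and $c$ is exceptional.
\end{proof}

\section{Conclusion}

We end by justifying the three differences between Theorem~\ref{main2} and \cite[Theorem 1.13]{YZ}.

First, $\cC^*=\cC$ if $k$ is even or $2p\mid n$, but in all other cases there are extremal colorings in $\cC^*\setminus\cC$. Indeed, take a coloring in $\cC'$ with balanced parts. Some part has odd size, so its graph $U$ has a vertex $z$ of degree $k-3$. Choose an edge $xy$ of $U$ at distance at least three from $z$, and give its color to $zx$. Apart from one background edge, a rainbow subgraph of this part lies in $U$ or in $U-xy+zx$. Both graphs are triangle-free with maximum degree $k-2$, so the new coloring is $\F$-free by Lemma~\ref{weight}. It has $g(n)$ colors, and it is not in $\cC$ because one color occurs exactly twice. This applies, for example, to $\F=\{Q(p,k)\}$.

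Second, by \eqref{exc} the exceptional colorings are extremal in case (ii) for odd $n$ as well as for $n\equiv2\pmod4$.

Third, the requirement that every member of $\F_1$ contain $Q(p,k)$ is incompatible with the other assumptions of (ii). By Proposition~\ref{forb}(a), some $F\in\F$ lies in $T(sp,p;S_{k+1},M_2)$, and it uses a star edge because $\chi(F)\ge p+2$. Deleting that edge gives a member of $\F_1$ inside $T(sp,p;S_k,M_2)$, which has no $Q(p,k)$ by Lemma~\ref{weight}. The condition on $\F$ that we use is the one needed in \cite[Lemma 2.5]{YZ}, and is presumably what was intended. With it, (ii) applies for instance to $\F=\{T(sp,p;S_{k+1},M_2)\}$ with $s$ large.

\end{document}
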